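\documentclass[11pt,leqno,oneside,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem*{thm:main}{Theorem \ref{T:main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}

\title{Valuations, relation modules and bi-orderable group extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{06F15, 20F60, 20E05, 20F36}

\begin{document}

\begin{abstract}
For a normal subgroup $R$ of a free group $F$, we give a condition on $F/R$ that is necessary and sufficient for $F/[R,R]$ to be bi-orderable. It follows that left-orderability of $F/R$ does not suffice, which settles a problem from the list of Bludov, Glass, Kopytov and Medvedev, and that even local indicability does not suffice.
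\end{abstract}

\maketitle

\section{Introduction}

Writing a group as a quotient $Q=F/R$ of a free group determines an extension
\[
1\to R/R'\to F/R'\to Q\to 1
\]
of $Q$ by its relation module, where $R'=[R,R]$. This extension can be bi-orderable when $Q$ is not, as happens for the Klein bottle group. In this paper we determine exactly when it is bi-orderable, and we do the same when $R'$ is replaced by any later term of the lower central series or derived series of $R$. We begin by fixing terminology.

A group is \textbf{left-orderable} if it has a total ordering invariant under left multiplication, and \textbf{bi-orderable} if it has one invariant under multiplication on both sides. It is \textbf{locally indicable} if each of its nontrivial finitely generated subgroups maps onto $\Z$. Bi-orderable groups are locally indicable, and locally indicable groups are left-orderable \cite{CR16}. We write $[g,h]=ghg^{-1}h^{-1}$, and denote the lower central series and derived series of $G$ by $\gamma_m(G)$ and $G^{(m)}$, indexed so that $\gamma_2(G)=G^{(1)}=G'$.

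When $F$ is nonabelian and $R\neq 1$, conjugation gives a faithful action of $Q$ on $R/R'$ \cite{AL55}. A bi-ordering of $F/R'$ therefore makes $Q$ a group of order-preserving bijections of a totally ordered set, and so $Q$ is left-orderable \cite{Conrad59}. The converse appears as Problem 3.6 in the list of unsolved problems of Bludov, Glass, Kopytov and Medvedev \cite{BGKM09}, where it is phrased using right-orderings:
\begin{quote}
\emph{If $F/R$ is left-orderable, must $F/R'$ be bi-orderable?}
\end{quote}

We show that the answer is no, and that the correct hypothesis is the following. A \textbf{valuation} on a group $G$ is a surjection $v:G\to\Lambda$ onto a totally ordered set such that, writing $0=v(1)$, for all $g,h,k\in G$ we have
\begin{enumerate}
\item[(V1)] $v(g)>0$ if $g\neq 1$;
\item[(V2)] $v(gh^{-1})\leq\max\{v(g),v(h)\}$;
\item[(V3)] $v(g)\leq v(h)$ implies $v(kgk^{-1})\leq v(khk^{-1})$;
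\item[(V4)] $v([g,h])<\max\{v(g),v(h)\}$ unless $g=h=1$.
\end{enumerate}
We call $v$ \textbf{homogeneous} if $v(g^n)=v(g)$ for all $g\in G$ and $n\geq 1$. In the classical language of \cite{KK74}, a valuation is an infrainvariant system of subgroups with abelian factors, and it is homogeneous when these factors are torsion-free.

\begin{thm:main}
Let $R$ be a normal subgroup of a nonabelian free group $F$ of any rank, and set $Q=F/R$. The following are equivalent.
\begin{enumerate}
\item $F/R'$ is bi-orderable.
\item $F/\gamma_m(R)$ is bi-orderable for every $m\geq2$.
\item $F/\gamma_m(R)$ is bi-orderable for some $m\geq2$.
\item $Q$ is torsion-free, and is the quotient of a bi-orderable group by a nilpotent normal subgroup.
\item $Q$ admits a homogeneous valuation.
\end{enumerate}
\end{thm:main}

Dropping homogeneity yields the criterion for the derived series. For $m\geq2$, the group $F/R^{(m)}$ is bi-orderable if and only if $Q$ admits a valuation, and this happens precisely when $Q$ is the quotient of a bi-orderable group by a soluble normal subgroup (Theorem \ref{T:soluble}).

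The idea of ordering $F/R'$ by means of a system of subgroups of $Q$ with torsion-free abelian factors goes back to Smirnov \cite{Smirnov65}; see also \cite{KK74}. We claim no novelty for the implication from (5) to (1), though we prove it in the form that we need. Our contribution is the converse, which recovers such a system from an arbitrary bi-ordering of the extension. The difficulty is that the kernel need not be convex, so the ordering does not descend to $Q$.

Theorem \ref{T:main} shows in particular that $Q$ must be locally indicable if $F/R'$ is bi-orderable. The braid groups $B_n$ with $n\geq5$ therefore answer the problem above in the negative (Proposition \ref{P:braids}). One might hope to repair the problem by assuming local indicability. We rule this out as well, with a finitely presented locally indicable group that has no bi-orderable extension with soluble kernel (Theorem \ref{T:LI}).

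\subsection{Organisation of the paper}

Section \ref{S:valuations} explains how valuations and ordered bases give rise to orderings. In Section \ref{S:quotients} we show that valuations pass to quotients by nilpotent normal subgroups, which is the main step. In Section \ref{S:extensions} we lift valuations from $F/R$ to $F/R'$ and prove both classification theorems. Section \ref{S:applications} contains the counterexamples.

\section{Valuations, ordered bases, and invariant orderings}
\label{S:valuations}

Let $v:G\to\Lambda$ be a valuation. By (V1) and (V2) we have $v(g^{-1})=v(g)$, and
\begin{equation}\label{E:ultra}
v(gh)=\max\{v(g),v(h)\}\quad\text{whenever } v(g)\neq v(h).
\end{equation}
By (V3), the rule $k\cdot v(g)=v(kgk^{-1})$ defines an action of $G$ on $\Lambda$ by order-preserving bijections. For $\lambda>0$ we have the subgroups
\[
G_{<\lambda}=\{g\mid v(g)<\lambda\},\qquad G_{\leq\lambda}=\{g\mid v(g)\leq\lambda\},\qquad S_\lambda=\{g\mid g\cdot\lambda=\lambda\}.
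\]
If $v(h)\leq v(g)=\lambda$, then $hgh^{-1}=[h,g]g$ has value $\lambda$ by (V4) and \eqref{E:ultra}. Thus $G_{<\lambda}$ and $G_{\leq\lambda}$ are contained in $S_\lambda$, and both are normal in it. The quotient $G_{\leq\lambda}/G_{<\lambda}$ is abelian by (V4); we call it the \textbf{jump} at $\lambda$. The valuation is homogeneous exactly when all of its jumps are torsion-free.

A subgroup $H$ of $G$ is \textbf{isolated} if $g^n\in H$ with $n\geq1$ implies $g\in H$. Every $S_\lambda$ is isolated, because a periodic point of an order-preserving bijection is a fixed point.

\begin{example}\label{E:convex}
Let $G$ be bi-ordered, and let $v(g)$ be the smallest convex subgroup containing $g$. The convex subgroups are totally ordered by inclusion and are permuted by conjugation, and each convex jump embeds in $\mathbb R$ by H\"older's theorem (see \cite{CR16,KK74}). So $v$ is a homogeneous valuation. For this valuation $S_\lambda/G_{<\lambda}$ is bi-orderable, being the quotient of a bi-ordered group by a convex normal subgroup.
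\end{example}

\begin{example}\label{E:series}
Suppose that $G$ has a descending, possibly transfinite, series of normal subgroups that ends at $1$ and has abelian factors. Sending $g$ to the smallest term containing it defines a valuation, which is homogeneous if the factors are torsion-free. In particular, a group having a finite series of normal subgroups with free factor groups admits a homogeneous valuation, since each factor can be refined by its lower central series.
\end{example}

\begin{lemma}\label{L:indicable}
If $G$ admits a valuation, then no nontrivial finitely generated subgroup of $G$ is perfect. If the valuation is homogeneous, then $G$ is locally indicable.
\end{lemma}
\begin{proof}
Let $H\neq1$ be generated by $h_1,\dots,h_n$, and set $\lambda=\max_i v(h_i)$. Then $H\subseteq G_{\leq\lambda}$, and the image of $H$ in the jump at $\lambda$ is a nontrivial finitely generated abelian group. In the homogeneous case it is torsion-free, so it maps onto $\Z$.
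\end{proof}

The next lemma is the standard construction of an ordering from a system of subgroups; compare \cite{Conrad59,KK74}.

\begin{lemma}\label{L:jumps}
Let $v$ be a homogeneous valuation on $G$.
\begin{enumerate}
\item The group $G$ is left-orderable, and so is $S_\lambda/G_{<\lambda}$ for every $\lambda>0$.
\item If for every $\lambda>0$ the jump at $\lambda$ has a bi-ordering invariant under conjugation by $S_\lambda$, then $G$ is bi-orderable.
\end{enumerate}
\end{lemma}
\begin{proof}
The jumps are torsion-free abelian, so we may choose a bi-ordering of each. Call $g\neq1$ positive if its image in the jump at $v(g)$ is positive. Exactly one of $g$ and $g^{-1}$ is positive. Suppose that $g$ and $h$ are positive. If $v(g)=v(h)$, their images in the jump have positive sum. Otherwise $gh$ has the same value, and the same image in the jump, as the factor of larger value. In both cases $gh$ is positive, so we have the positive cone of a left-ordering of $G$. Multiplying an element of value at least $\lambda$ by an element of $G_{<\lambda}$ does not change its sign. The cone therefore descends to $S_\lambda/G_{<\lambda}$, proving (1).

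For (2), pick one $\lambda$ in each $G$-orbit of nonzero values, and give the jump at $\lambda$ an $S_\lambda$-invariant bi-ordering. Transport it to the jump at $k\cdot\lambda$ through conjugation by $k$. By invariance, the result does not depend on the choice of $k$. With these choices the positive cone is closed under conjugation.
\end{proof}

The invariant orderings required in Lemma \ref{L:jumps}(2) will come from ordered bases. We use the following special case of \cite[Lemmas 2.4 and 2.6]{CCR24}. Here $\Z E$ denotes the free abelian group with basis $E$.

\begin{lemma}\label{L:bases}
Suppose that a left-orderable group $H$ acts freely on a set $E$. Then for every $m\geq1$, the group $(\Z E)^{\otimes m}$ has a bi-ordering invariant under the diagonal action of $H$.
\end{lemma}
\begin{proof}
Identify $E$ with $T\times H$, where $T$ is a set of orbit representatives. Any total ordering of $T$ and any left-ordering of $H$ combine lexicographically to an $H$-invariant ordering of $E$, and hence of the basis $E^m$ of $(\Z E)^{\otimes m}$. Declare a nonzero element positive when the least basis element in its support has positive coefficient. This defines a bi-ordering, which $H$ preserves because it permutes the basis in an order-preserving way.
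\end{proof}

\section{Quotients by nilpotent normal subgroups}
\label{S:quotients}

Given a valuation on $G$ and a normal subgroup $N$, one would like to value a coset of $N$ by the least value of its elements. The least value need not exist, and the resulting factors may have torsion. We show that both problems can be overcome when $N$ is nilpotent. The result is analogous to a theorem of Longobardi, Maj and Smith on quotients of locally graded groups \cite{LMS95}.

We use three standard facts about nilpotent groups \cite[Section 5.2]{Robinson96}. The product of two normal subgroups of classes at most $i$ and $j$ is nilpotent of class at most $i+j$ (Fitting's theorem). The torsion elements of a nilpotent group form a subgroup. The upper central factors of a torsion-free nilpotent group are torsion-free.

\begin{lemma}\label{L:fix}
If $v:G\to\Lambda$ is a valuation, then every nilpotent normal subgroup $N$ of $G$ acts trivially on $\Lambda$.
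\end{lemma}
\begin{proof}
Suppose that $a\in N$ moves $\lambda$. Replacing $a$ by its inverse if necessary, we have $0<\lambda<a\cdot\lambda<a^2\cdot\lambda<\cdots$. Choose $g_0$ of value $\lambda$, and put
\[
g_{i+1}=[a,g_i]=(ag_ia^{-1})g_i^{-1}.
\]
By \eqref{E:ultra} and induction, $v(g_i)=a^i\cdot\lambda$, so no $g_i$ is trivial. But $g_i\in\gamma_i(N)$ for all $i\geq1$, contradicting nilpotence.
\end{proof}

A group has \textbf{unique roots} if $x^n=y^n$ with $n\geq1$ implies $x=y$. Bi-orderable groups have this property. In a group with unique roots,
\begin{equation}\label{E:roots}
[x,y^n]=1\text{ with } n\geq1\quad\text{implies}\quad [x,y]=1,
\end{equation}
since the hypothesis says that $(xyx^{-1})^n=y^n$. The following lemma belongs to the classical theory of such groups (compare \cite[\S\S66--67]{Kurosh}); we give the short argument.

\begin{lemma}\label{L:isolator}
Let $H$ have unique roots, and let $M$ be a normal subgroup of $H$ that is nilpotent of class at most $d$. Then
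\[
\sqrt M=\{h\in H\mid h^n\in M\text{ for some }n\geq1\}
\]
is a subgroup of $H$, and it is nilpotent of class at most $d$.
\end{lemma}
\begin{proof}
We induct on $d$. If $d=0$ then $\sqrt M=1$, as $H$ is torsion-free. For $d\geq1$, let $P$ be the subgroup generated by $\sqrt M$, and let $Z$ be its centre. By \eqref{E:roots}, $Z$ is isolated in $P$ and contains the centre of $M$.

The group $P/Z$ has unique roots. Indeed, if $x^n\in y^nZ$ then $y$ commutes with $x^n$, and hence with $x$. So $(xy^{-1})^n\in Z$, which gives $xy^{-1}\in Z$. Now $MZ/Z$ has class at most $d-1$, and $P/Z$ is generated by roots of its elements. By induction $P/Z$ has class at most $d-1$, so $P$ has class at most $d$. Finally, $P/M$ is nilpotent and generated by torsion elements. It is therefore a torsion group, and $P=\sqrt M$.
\end{proof}

We can now construct the valuation on the quotient.

\begin{proposition}\label{P:quotient}
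Let $N$ be a nilpotent normal subgroup of $G$.
\begin{enumerate}
\item If $G$ admits a valuation, then so does $G/N$.
\item If $G$ is bi-orderable and $G/N$ is torsion-free, then $G/N$ admits a homogeneous valuation.
\end{enumerate}
\end{proposition}
\begin{proof}
We prove both statements at once. Let $v$ be the given valuation in case (1), and the valuation of Example \ref{E:convex} in case (2). Fix an integer $d$ greater than the class of $N$. There are three steps.

\medskip
\noindent\underline{Step 1: A chain of subgroups containing $N$.}
For $\lambda>0$, define
\[
I_\lambda=
\begin{cases}
NG_{\leq\lambda}&\text{in case (1),}\\
\{g\in G\mid g^n\in NG_{\leq\lambda}\text{ for some }n\geq1\}&\text{in case (2).}
\end{cases}
\]
In both cases $I_\lambda\subseteq I_\mu$ when $\lambda\leq\mu$, and $kI_\lambda k^{-1}=I_{k\cdot\lambda}$ for $k\in G$. We claim that $I_\lambda$ is a subgroup satisfying
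\begin{equation}\label{E:I}
NG_{\leq\lambda}\subseteq I_\lambda\subseteq S_\lambda
\qquad\text{and}\qquad
\gamma_{d+1}(I_\lambda)\subseteq G_{<\lambda}.
\end{equation}

By Lemma \ref{L:fix} we have $N\subseteq S_\lambda$. So $M=NG_{\leq\lambda}/G_{<\lambda}$ is a product of two normal subgroups of $S_\lambda/G_{<\lambda}$, namely the image of $N$ and the abelian jump at $\lambda$. By Fitting's theorem $M$ has class at most $d$, which proves the claim in case (1). In case (2), $I_\lambda\subseteq S_\lambda$ because $S_\lambda$ is isolated. Hence $I_\lambda$ is the preimage of the subset $\sqrt M$ of the bi-orderable group $S_\lambda/G_{<\lambda}$, and the claim follows from Lemma \ref{L:isolator}.

\medskip
\noindent\underline{Step 2: The factors of this chain are nilpotent.}
For $g\in G\setminus N$, set
\[
U(g)=\{\lambda>0\mid g\in I_\lambda\}.
\]
This set contains $v(g)$ and is closed upwards, so the sets $U(g)$ are totally ordered by inclusion. For each set $U$ of this form, define
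\[
A_U=\bigcap_{\lambda\in U}I_\lambda,
\qquad
B_U=N\cup\bigcup_{\mu>0,\ \mu\notin U}I_\mu .
\]
These are subgroups with $N\subseteq B_U\subseteq A_U$. An element $g\notin N$ lies in $A_U$ if and only if $U(g)\supseteq U$, and it lies in $B_U$ if and only if $U(g)\supsetneq U$.

By \eqref{E:I}, the group $A_U$ fixes every point of $U$. It therefore permutes the nonzero values outside $U$, and so it normalises $B_U$. Now let $w$ be a nontrivial element of $\gamma_{d+1}(A_U)$. By \eqref{E:I} we have $v(w)<\lambda$ for \emph{every} $\lambda\in U$. Thus $\mu=v(w)$ is not in $U$, and
\[
w\in G_{\leq\mu}\subseteq I_\mu\subseteq B_U.
\]
This shows that $A_U/B_U$ is nilpotent. In case (2), the subgroups $N$ and $I_\mu$ are all isolated in $G$. Hence so is $B_U$, and $A_U/B_U$ is torsion-free.

\medskip
\noindent\underline{Step 3: The valuation on $G/N$.}
Let
\[
B_U=Z_{U,0}\subseteq Z_{U,1}\subseteq\dots\subseteq Z_{U,d}=A_U
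\]
be the preimage of the upper central series of $A_U/B_U$. For $g\notin N$, let $j(g)\geq1$ be the least $j$ with $g\in Z_{U(g),j}$. Define $u(N)=0$ and
\[
u(gN)=(U(g),j(g))\qquad\text{for } g\notin N.
\]
This is well defined, since all the subgroups involved contain $N$. Order the values by making $0$ least, and by declaring $(U,j)<(U',j')$ if $U\supsetneq U'$, or if $U=U'$ and $j<j'$. From the description of $A_U$ and $B_U$ in Step 2, for each nonzero value $(U,j)$ we have
\[
\{g\mid u(gN)\leq(U,j)\}=Z_{U,j},\qquad
\{g\mid u(gN)<(U,j)\}=Z_{U,j-1}.
\]
Axiom (V1) holds by definition. Axioms (V2) and (V4) hold because these sets are subgroups with $[Z_{U,j},Z_{U,j}]\subseteq Z_{U,j-1}$. For (V3), note that $U(kgk^{-1})=k\cdot U(g)$, and that conjugation by $k$ carries $A_U/B_U$ isomorphically to $A_{k\cdot U}/B_{k\cdot U}$, so that $j(kgk^{-1})=j(g)$. Thus $u$ is a valuation.

In case (2) the jumps of $u$ are upper central factors of torsion-free nilpotent groups. They are torsion-free, so $u$ is homogeneous.
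\end{proof}

\section{Bi-orderable extensions by relation modules}
\label{S:extensions}

Throughout this section $F$ is a free group with basis $X$, and $Q=F/R$. We write $\bar f$ for the image of $f\in F$ in $Q$, and $\widetilde C$ for the preimage in $F$ of a subgroup $C$ of $Q$.

We recall the geometric form of the Magnus embedding \cite{Magnus39}. The Schreier graph $\Gamma_C$ has the right cosets $Cq$ as vertices, and has an edge $(Cq,x)$ from $Cq$ to $Cq\bar x$ for each $x\in X$. Let $E_C$ be its set of edges. Each $f\in F$ spells a path starting at the vertex $C$, and we let $p_C(f)\in\Z E_C$ be the signed sum of the edges of this path. If $p_C(f)=0$ then the path is closed. The fundamental group of $\Gamma_C$ is $\widetilde C$, and its first homology is the group of cycles in $\Z E_C$. Therefore
\begin{equation}\label{E:chain}
p_C(f)=0\quad\text{if and only if}\quad f\in(\widetilde C)',
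\end{equation}
and $p_C$ induces an embedding of $\widetilde C/(\widetilde C)'$ in $\Z E_C$. The group $N_Q(C)/C$ acts freely on $E_C$ by left multiplication, and
\begin{equation}\label{E:equivariant}
p_C(kfk^{-1})=\bar k\cdot p_C(f)\qquad\text{for } f\in\widetilde C\text{ and }\bar k\in N_Q(C).
\end{equation}

The next proposition is a version of Smirnov's construction \cite{Smirnov65}.

\begin{proposition}\label{P:lift}
If $Q$ admits a valuation, then $F/R'$ admits a homogeneous valuation. If $Q$ admits a homogeneous valuation, then $F/R'$ is bi-orderable.
\end{proposition}
\begin{proof}
Let $v:Q\to\Lambda$ be a valuation. For $\lambda>0$, set
\[
K_\lambda=(\widetilde{Q_{\leq\lambda}})',\qquad L_\lambda=(\widetilde{Q_{<\lambda}})'.
\]
Adjoin to $\Lambda$ a new largest element $\infty$, fixed by $Q$, and set $K_\infty=F$ and $L_\infty=F'$. Then $R'\subseteq L_\lambda\subseteq K_\lambda\subseteq L_\mu$ whenever $0<\lambda<\mu$. Conjugation by $k\in F$ carries $K_\lambda$ and $L_\lambda$ to $K_{\bar k\cdot\lambda}$ and $L_{\bar k\cdot\lambda}$. For $\lambda\neq\infty$, axiom (V4) gives $K_\lambda\subseteq\widetilde{Q_{<\lambda}}$, so $K_\lambda/L_\lambda$ is a subgroup of the abelianisation of the free group $\widetilde{Q_{<\lambda}}$. Thus $K_\lambda/L_\lambda$ is torsion-free abelian, and this is also true for $\lambda=\infty$.

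\medskip
\noindent\underline{Claim:} Every $f\in F\setminus R'$ lies in $K_\lambda\setminus L_\lambda$ for exactly one $\lambda$.

\begin{proof}[Proof of claim]
Uniqueness follows from the inclusions above. If $f\notin F'$ we take $\lambda=\infty$, so suppose that $f\in F'$. Let $q_0,\dots,q_n\in Q$ be the images of the prefixes of the word $f$, and let
\[
0=\lambda_0<\lambda_1<\dots<\lambda_r
\]
be the values of the elements $q_iq_j^{-1}$. Whether $p_C(f)$ vanishes depends only on which of the vertices $Cq_i$ coincide, that is, on which of the elements $q_iq_j^{-1}$ lie in $C$.

Write $C_0=1$, and $C_s=Q_{\leq\lambda_s}$ for $1\leq s\leq r$. By \eqref{E:chain} we have $p_{C_0}(f)\neq0$ and $p_Q(f)=0$. Since $C_r$ contains every $q_iq_j^{-1}$, we also have $p_{C_r}(f)=0$. Let $s\geq1$ be least with $p_{C_s}(f)=0$. Then $f\in K_{\lambda_s}$. The subgroup $Q_{<\lambda_s}$ contains the same elements $q_iq_j^{-1}$ as $C_{s-1}$, so $p_{Q_{<\lambda_s}}(f)\neq0$ and $f\notin L_{\lambda_s}$.
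\end{proof}

Define $u(R')=0$, and $u(fR')=\lambda$ for $f\in K_\lambda\setminus L_\lambda$. The elements of value at most $\lambda$ form the subgroup $K_\lambda/R'$, and those of value less than $\lambda$ form $L_\lambda/R'$. By the first paragraph, $u$ is a homogeneous valuation from $F/R'$ onto its image, with jumps $K_\lambda/L_\lambda$.

Now suppose that $v$ is homogeneous. We check that $u$ satisfies the hypothesis of Lemma \ref{L:jumps}(2). Conjugation acts trivially on the jump $F/F'$. For any other nonzero value $\lambda$ of $u$, put $C=Q_{<\lambda}$, and let $S_\lambda$ be the stabiliser of $\lambda$ in $Q$. The stabiliser of $\lambda$ in $F/R'$ is the preimage of $S_\lambda$. By \eqref{E:chain} and \eqref{E:equivariant}, the map $p_C$ embeds $K_\lambda/L_\lambda$ in $\Z E_C$, and conjugation by this stabiliser corresponds to the action of $S_\lambda/C$. The group $S_\lambda/C$ acts freely on $E_C$, and it is left-orderable by Lemma \ref{L:jumps}(1). Lemma \ref{L:bases} now provides the required invariant bi-ordering of the jump.
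\end{proof}

To apply Proposition \ref{P:quotient}(2), we must also exclude torsion in $Q$.

\begin{lemma}\label{L:torsion}
Suppose that $F$ is nonabelian and that $F/\gamma_m(R)$ has unique roots for some $m\geq2$. Then $Q$ is torsion-free.
\end{lemma}
\begin{proof}
Suppose that $C\subseteq Q$ is a subgroup of prime order $p$. Then $R$ is a nontrivial normal subgroup of $F$, so it is nonabelian, and the free group $\widetilde C$ has rank at least two. Choose a basis of $\widetilde C$ and a member $x$ of it with $\bar x\neq1$. After multiplying the other basis elements by suitable powers of $x$, we obtain a basis $\{x\}\cup Y$ with $\emptyset\neq Y\subseteq R$. By the Reidemeister--Schreier method, $R$ is freely generated by $z=x^p$ and the elements $x^iyx^{-i}$ with $y\in Y$ and $0\leq i<p$.

For $g\in R$, let $e(g)=[\dots[[g,z],z],\dots,z]$ with $m-2$ occurrences of $z$; when $m=2$ this means $e(g)=g$. Fix $y\in Y$. Then $e(y)$ is a basic commutator of weight $m-1$, so it lies in $\gamma_{m-1}(R)\setminus\gamma_m(R)$. It commutes with $x^p$ modulo $\gamma_m(R)$. By \eqref{E:roots} it also commutes with $x$ modulo $\gamma_m(R)$, which says that
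\[
e(y)\equiv e(xyx^{-1})\pmod{\gamma_m(R)}.
\]
Apply the endomorphism of $R$ that kills $xyx^{-1}$ and fixes the other basis elements. This gives $e(y)\in\gamma_m(R)$, a contradiction.
\end{proof}

The main theorem now follows by combining these results.

\begin{theorem}\label{T:main}
Let $R$ be a normal subgroup of a nonabelian free group $F$ of any rank, and set $Q=F/R$. The following are equivalent.
\begin{enumerate}
\item $F/R'$ is bi-orderable.
\item $F/\gamma_m(R)$ is bi-orderable for every $m\geq2$.
\item $F/\gamma_m(R)$ is bi-orderable for some $m\geq2$.
\item $Q$ is torsion-free, and is the quotient of a bi-orderable group by a nilpotent normal subgroup.
\item $Q$ admits a homogeneous valuation.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $\gamma_2(R)=R'$, (2) implies (1) and (1) implies (3). Lemma \ref{L:torsion} shows that (3) implies (4), as $R/\gamma_m(R)$ is nilpotent. Proposition \ref{P:quotient}(2) shows that (4) implies (5).

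Assume (5). We prove (2) by induction on $m$, the case $m=2$ being Proposition \ref{P:lift}. For a free group $R$ of any rank, there is an embedding
\[
\gamma_m(R)/\gamma_{m+1}(R)\to(R/R')^{\otimes m}
\]
commuting with all automorphisms of $R$; see \cite[Lemma 4.5]{PR03} for finite rank and \cite[Lemma 3.1]{CCR24} in general. Let $E=E_C$ for the trivial subgroup $C$. By \eqref{E:chain} and \eqref{E:equivariant}, $R/R'$ embeds $F$-equivariantly in $\Z E$. As these groups are torsion-free, $(R/R')^{\otimes m}$ embeds $F$-equivariantly in $(\Z E)^{\otimes m}$.

The group $Q$ acts freely on $E$, and is left-orderable by Lemma \ref{L:jumps}(1). Lemma \ref{L:bases} therefore gives an $F$-invariant bi-ordering of the kernel in
\[
1\to\gamma_m(R)/\gamma_{m+1}(R)\to F/\gamma_{m+1}(R)\to F/\gamma_m(R)\to1.
\]
Combining it lexicographically with a bi-ordering of the quotient yields a bi-ordering of $F/\gamma_{m+1}(R)$.
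\end{proof}

For the derived series, torsion in $Q$ is no longer an obstruction.

\begin{theorem}\label{T:soluble}
Let $R$ be a normal subgroup of a free group $F$, set $Q=F/R$, and let $m\geq2$. The following are equivalent.
\begin{enumerate}
\item $F/R^{(m)}$ is bi-orderable.
\item $Q$ is the quotient of a bi-orderable group by a soluble normal subgroup.
\item $Q$ admits a valuation.
\end{enumerate}
\end{theorem}
\begin{proof}
The group $R/R^{(m)}$ is soluble, so (1) implies (2). Suppose that $Q=G/N$ with $G$ bi-orderable and $N$ soluble. Then $G$ has a valuation by Example \ref{E:convex}. Each $G/N^{(i)}$ is the quotient of $G/N^{(i+1)}$ by an abelian normal subgroup, so finitely many applications of Proposition \ref{P:quotient}(1) give (3).

Assume (3). Applying the first statement of Proposition \ref{P:lift} to $R,R',R'',\dots$ in turn, we see that $F/R^{(i)}$ has a homogeneous valuation for every $i\geq1$. The second statement, applied to $R^{(m-1)}$, then gives (1).
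\end{proof}

\section{Braid groups and locally indicable groups}
\label{S:applications}

Together with Lemma \ref{L:indicable}, our two theorems give obstructions that can be checked directly in $Q$.

\begin{corollary}\label{C:obstruction}
Let $Q=F/R$ with $F$ a nonabelian free group. If $F/R'$ is bi-orderable, then $Q$ is locally indicable. If $Q$ is the quotient of a bi-orderable group by a soluble normal subgroup, then $Q$ has no nontrivial finitely generated perfect subgroup.
\end{corollary}

\subsection{Braid groups}

Dehornoy proved that the braid group $B_n$ is left-orderable for every $n$ \cite{Dehornoy94}.

\begin{proposition}\label{P:braids}
Let $n\geq2$, and write $B_n=F/R$ with $F$ a nonabelian free group. Then $F/R'$ is bi-orderable if and only if $n\leq4$. For $n\geq5$, no group mapping onto $B_n$ with soluble kernel is bi-orderable.
\end{proposition}
\begin{proof}
We use three facts from \cite{GL69}. For $n\geq5$ the group $B_n'$ is finitely generated and perfect. The group $B_3'$ is free. There is a surjection $B_4\to B_3$ with free kernel.

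The first fact and Corollary \ref{C:obstruction} settle the case $n\geq5$. The other two, together with $B_2\cong B_3/B_3'\cong\Z$, show that for $n\leq4$ the group $B_n$ has a finite series of normal subgroups with free factor groups. Example \ref{E:series} and Theorem \ref{T:main} then apply.
\end{proof}

In particular, taking $F/R=B_5$ gives a negative answer to \cite[Problem 3.6]{BGKM09}.

\subsection{Local indicability is not sufficient}

A group is locally indicable exactly when it has a Conradian left-ordering (see \cite{CR16}). The convex subgroups of such an ordering satisfy every requirement of a homogeneous valuation, with the possible exception of the invariance condition (V3) \cite{Conrad59}. Our last result shows that this condition cannot always be arranged.

We need a theorem of Howie \cite[Theorem 4.2]{Howie82}: if $A$ and $B$ are locally indicable, and $r\in A*B$ is cyclically reduced of length at least two and is not a proper power, then $(A*B)/\langle\!\langle r\rangle\!\rangle$ is locally indicable.

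\begin{theorem}\label{T:LI}
Write $c=[a,b]$. The group
\[
Q=\langle a,b,s,t\mid sas^{-1}=c,\ scs^{-1}=a,\ tbt^{-1}=c,\ tct^{-1}=b\rangle
\]
is locally indicable, but no group mapping onto $Q$ with soluble kernel is bi-orderable. In particular, $F/R'$ is not bi-orderable for any presentation $Q=F/R$.
\end{theorem}
\begin{proof}
Let $H$ be the free group on $a$ and $b$. Each of $\{a,c\}$ and $\{b,c\}$ is a pair of noncommuting elements of $H$, so each is a basis of a free subgroup. Thus $Q$ is an HNN extension of $H$ with two stable letters, each exchanging the members of one of these bases. In particular $H$ embeds in $Q$.

Suppose that $v$ is a valuation on $Q$. The element $s$ exchanges $v(a)$ and $v(c)$ while preserving the ordering of the values, so $v(a)=v(c)$. In the same way $v(b)=v(c)$. This contradicts (V4), since $c=[a,b]$ and $a\neq1$. So $Q$ has no valuation, and Theorem \ref{T:soluble} gives the statement about extensions.

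It remains to prove local indicability. Let $K$ be the kernel of the map from $Q$ onto the free group on $s$ and $t$ that kills $a$ and $b$. Local indicability is preserved by extensions, so it suffices to treat $K$. The quotient of the Bass--Serre tree of $Q$ by $K$ is the Cayley tree of this free group. Hence $K$ is the fundamental group of a tree of groups whose vertex groups are copies of $H$, and in which each edge group is identified at each end with $\langle a,c\rangle$ or $\langle b,c\rangle$. Every finitely generated subgroup of $K$ lies in the group of a finite subtree. We show that these groups are locally indicable by induction on the number of vertices.

A single vertex gives the free group $H$. Suppose that $T$ is the locally indicable group of a finite subtree, and attach one more vertex. If the new edge group is $\langle a,c\rangle$, then $a$ and $c$ are identified with elements $\alpha$ and $\delta$ that freely generate a subgroup of $T$. The enlarged group is
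\[
T*_{\langle a,c\rangle}H\cong
\big(T*\langle b\rangle\big)\big/\big\langle\!\big\langle(\delta^{-1}\alpha)\,b\,\alpha^{-1}\,b^{-1}\big\rangle\!\big\rangle .
\]
If the new edge group is $\langle b,c\rangle$, with $b$ and $c$ identified with $\beta,\delta\in T$, the enlarged group is
\[
T*_{\langle b,c\rangle}H\cong
\big(T*\langle a\rangle\big)\big/\big\langle\!\big\langle a\,\beta\,a^{-1}\,(\beta^{-1}\delta^{-1})\big\rangle\!\big\rangle .
\]
In each case the relator is cyclically reduced of length four. It is not a proper power, because its two syllables in the infinite cyclic factor are different. By Howie's theorem the enlarged group is locally indicable, which completes the induction.
\end{proof}

\end{document}
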